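\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\q}{\boldsymbol{q}}

\begin{document}

\title{On $p$-adic modular forms on the exceptional tube domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every prime $p$, Baily's modular group of type $E_7$
has a modular form congruent to $1$ modulo $p$. We deduce that modular
forms for $\Gamma_0(p^m)$ on the $27$-dimensional exceptional domain are
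$p$-adic limits of forms of level one, and that the same holds for their
images under the theta operator. The construction needs neither theta
series nor a smooth integral model. It uses the Hodge--Tate period map
and a semiampleness theorem in mixed characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Serre's theory of $p$-adic modular forms \cite{Se1} rests on the existence
of a modular form congruent to $1$ modulo $p$. In several variables, finding
such a form is the first obstacle. For the Siegel modular group,
B\"ocherer and Nagaoka \cite{BN1} constructed one from theta series. In
\cite{BN2} they proved that Siegel modular forms for $\Gamma_0(p^m)$, and
their derivatives, are $p$-adic. On a moduli space of abelian varieties
one can also lift a power of the Hasse invariant.

Neither method applies to Baily's group $\Gamma$ of type $E_7$ \cite{Ba1}.
It has no theta series, and its modular variety is not of abelian type.
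Eisenstein series do not settle the matter either. By Karel's formula
\cite{Kar}, the coefficient at the identity matrix in weight $k$ is, up to
sign and a power of $2$, the reciprocal of $\zeta(1-k)\zeta(5-k)\zeta(9-k)$.
To make it divisible by $p$ by letting $k$ tend to $0$, one needs the
$p$-adic zeta values at $5$ and $9$ to be non-zero, and this is not known
for general $p$. Integral models of exceptional Shimura varieties have been
constructed by Bakker, Shankar and Tsimerman \cite{BST} and studied further
in \cite{MY,Can}, but these results require $p$ to be sufficiently large.
As far as we know, it has remained open whether Serre's theory exists for
$\Gamma$ at every prime.

We show that it does, including at $p=2$ and $p=3$. The first part of the
paper constructs a form of level one, with $p$-integral rational Fourier
coefficients, which is congruent to $1$ modulo $p$
(Theorem~\ref{th:one}). We approximate coordinates of the Hodge--Tate
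period map by modular forms. This idea is due to Scholze \cite{Sch1}, and
the integral structure which we use is that of Pilloni and Stroh
\cite{PS}; both papers concern Shimura varieties of Hodge type. In our
case the period map comes from \cite{DLLZ,RC}, and we obtain the
approximation from a theorem of Witaszek \cite{Wi}. We then pass to Fourier
expansions through the Hecke orbit of a single CM point, so that no
information about the period map at the cusps is needed.

In the second part we prove that every modular form for $\Gamma_0(p^m)$
with rational Fourier coefficients is a $p$-adic modular form
(Theorem~\ref{th:level}), and that the same is true of its image under
\[
\varTheta:\ \sum a(T)\q^T\longmapsto\sum \det(T)\,a(T)\q^T
\]
(Theorem~\ref{th:theta}). Here we use Serre's method of traces and $p$-th
powers \cite{Se1,Se2}, and two devices from \cite{BN2}. One is to
concentrate the trace on the open Bruhat cell. The other is to remove the
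denominators of a differential operator by substituting $p^rZ$ for $Z$. As
we cannot prescribe the weight of our form congruent to $1$, an extra
argument at an auxiliary level is needed to reach all weights.

Two things are not proved here. We obtain no bound for the weight in
Theorem~\ref{th:one}. We also do not decide whether the ring of modular
forms with integral Fourier coefficients is finitely generated over $\Z$
(cf.\ \cite{Ba2}).

\section{Preliminaries}

Throughout, $p$ is an arbitrary prime. We fix a field isomorphism
$\C\simeq\C_p$ and denote by $\nu$ the resulting valuation on $\C$, with
$\nu(p)=1$. We also fix an integer $N\geq3$ prime to $p$.

\subsection{The exceptional domain}\label{ss:domain}
We recall some facts from \cite{Ba1,Gr,KY}. Let $\J$ be the lattice of
Hermitian $3\times3$ matrices over the integral octonions. It has rank
$27$, is self-dual for the trace form $(\,,)$, and carries the cubic form
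$\det$ and the quadratic adjoint map $X\mapsto X^{\#}$. The exceptional
domain is
\[
\T=\{Z\in\J\otimes\C\mid \operatorname{Im}Z>0\}.
\]
Baily's group $G$ is a simply connected semisimple group scheme of type
$E_7$ over $\Z$. It acts faithfully on the lattice
\[
W=W_0\oplus W_1\oplus W_2\oplus W_3=\Z\oplus\J\oplus\J\oplus\Z
\]
and preserves a unimodular alternating form which pairs $W_i$ with
$W_{3-i}$. With a suitable choice of signs in the coordinates, the action
of $G(\R)$ on $\T$ and the automorphy factor $j$ are given by
\begin{equation}\label{eq:xi}
g\,\xi(Z)=j(g,Z)\,\xi(gZ),\qquad \xi(Z)=(1,Z,Z^{\#},\det Z).
\end{equation}
Let $d$ act on $W_i$ by $p^i$. It normalizes $G$ over $\Q$ and multiplies
the alternating form by $p^3$. We use \eqref{eq:xi} also for the group
generated by $G(\R)$ and $d$. Thus $dZ=pZ$ and $j(d,Z)=1$.

Let $P$ and $P^-$ be the opposite parabolic subgroups stabilizing $W_3$ and
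$W_0$. The unipotent radical of $P$ consists of the translations
$t_B:Z\mapsto Z+B$. The derived group $M$ of $P\cap P^-$ is the simply
connected group of type $E_6$ preserving $\det$. It acts linearly on $\T$
with $j=1$, and $M(\R)$ is transitive on the positive matrices of
determinant $1$. We put $\Gamma=G(\Z)$ and write $\Gamma(n)$ for its
principal congruence subgroups. By \cite{Ba1},
\begin{equation}\label{eq:cusp}
G(\Q)=\Gamma P(\Q).
\end{equation}
Finally, there is a homomorphism $\iota:SL_2\to G$ over $\Z$ with
\[
\iota(\delta)(\tau 1_3)=(\delta\tau)1_3,\qquad
j(\iota(\delta),\tau 1_3)=j(\delta,\tau)^3 ,
\]
where $j(\delta,\tau)$ is the usual automorphy factor of $SL_2$. If
$\delta$ has eigenvalues $\alpha^{\pm1}$, then $\iota(\delta)$ has on $W$
the eigenvalues $\alpha^{\pm3}$ once each and $\alpha^{\pm1}$ with
multiplicity $27$ each.

\subsection{Modular forms and their $p$-adic limits}\label{ss:forms}
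Put $(f|_kg)(Z)=j(g,Z)^{-k}f(gZ)$. For a congruence subgroup $\Gamma'$,
let $M_k(\Gamma')$ be the space of holomorphic functions on $\T$ with
$f|_k\gamma=f$ for all $\gamma\in\Gamma'$. By the Koecher principle,
\[
f=\sum_{T\geq0}a_f(T)\q^T,\qquad \q^T=\exp(2\pi i(T,Z)),
\]
where $T$ runs over a lattice in $\J\otimes\Q$. For any such series we put
$\nu(f)=\inf_T\nu(a_f(T))$. We write $M_k(\Gamma')(R)$ for the forms with
all coefficients in a subring $R$ of $\C$. We use the following known facts.
\begin{itemize}
\item[(A)] The ring $\bigoplus_kM_k(\Gamma')$ is finitely generated
\cite{BB}. Each $M_k(\Gamma')$ has a basis with algebraic Fourier
coefficients, and $M_k(\Gamma)$ has a basis with rational Fourier
coefficients \cite{Ba1,Ha}.
\item[(B)] If $\Gamma'$ is neat, for example $\Gamma'=\Gamma(N)$, the
line bundle $L$ with fibres $\C\xi(Z)$ extends to an ample line bundle on
the Baily--Borel compactification of $\Gamma'\backslash\T$. Its pull-back
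to a toroidal compactification is the canonical extension of $L$, and the
sections of $L^k$ are the elements of $M_k(\Gamma')$ \cite{BB,Mu}.
\end{itemize}

\begin{defin}
A formal series $f=\sum_{0\le T\in\J}a(T)\q^T$ with $a(T)\in\Q_p$ is a
\emph{$p$-adic modular form of weight} $k\in\Z$ if there are
$f_i\in M_{k_i}(\Gamma)(\Q)$ such that $\nu(f-f_i)\to\infty$ and
$k_i\to k$ in $\Z/(p-1)\Z\times\Z_p$.
\end{defin}

The next lemma allows us to use auxiliary forms with complex coefficients.

\begin{lem}\label{lem:rational}
Let $K$ be a number field, and let $V$ be a finite-dimensional $K$-space of
series with coefficients in $K$, all satisfying $\nu>-\infty$. Let $f$ be a
series with coefficients in $K$ and let $H\in V\otimes_K\C$. Then there is
$H'\in V$ with $\nu(f-H')\geq\nu(f-H)$. The same holds for finite tuples of
series.
\end{lem}

\begin{proof}
The elements of $V$ with $\nu\geq0$ form a lattice over the valuation ring
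of $\nu$ in $K$. The reductions of a basis of this lattice are linearly
independent. Hence there are a basis $H_1,\dots,H_r$ of the lattice and
indices $T_1,\dots,T_r$ with $a_{H_i}(T_l)=\delta_{il}$. Then
$H=\sum a_H(T_i)H_i$, and $H'=\sum a_f(T_i)H_i$ satisfies
$\nu(H-H')\geq\nu(f-H)$.
\end{proof}

\subsection{Subgroups of $p$-power level}\label{ss:level}
For $Q=p^r$ with $r\geq1$, let $\Gamma_0(Q)$ and $\Gamma^0(Q)$ be the
inverse images in $\Gamma$ of $P(\Z/Q\Z)$ and $P^-(\Z/Q\Z)$. The Iwahori
factorization of their closures in $G(\Z_p)$ gives
\begin{equation}\label{eq:conj}
d^{-r}\Gamma^0(Q)d^r=\Gamma_0(Q).
\end{equation}
So if $f$ is a modular form for $\Gamma_0(Q)$, then $f|d^{-r}=f(Z/Q)$ is
one for $\Gamma^0(Q)$.

Let $e_3$ generate $W_3$. We say that $\gamma\in\Gamma$ \emph{lies in the
open cell} if the $W_3$-coordinate of $\gamma e_3$ is prime to $p$. This
means that $\gamma\in P^-(\Z_p)t_B$ for some $B\in\J\otimes\Z_p$. The set
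of these $\gamma$ is therefore the disjoint union of the cosets
$\Gamma^0(Q)t_B$ with $B\in\J/Q\J$.

\subsection{Testing congruences at a CM point}\label{ss:cm}
For a modular form $f$ of weight $k$ on a congruence subgroup and
$\mu\in M(\Z_{(p)})$, put
\[
f_\mu(\tau)=(f|_k\mu)(\tau1_3)=f(\tau S),\qquad S=\mu(1_3).
\]
This is an elliptic modular form of weight $3k$ on a congruence subgroup.
Its level is prime to $p$ if the level of $f$ is.

\begin{lem}\label{lem:restrict}
For every $c\in\C$ we have $\nu(f-c)=\inf_\mu\nu(f_\mu-c)$.
\end{lem}

\begin{proof}
The constant terms of $f$ and $f_\mu$ agree, and the other coefficients of
$f_\mu$ are finite sums of $a_f(T)$ with $T\neq0$. It remains to show that
a given $a_f(T_0)$ occurs as a coefficient of some $f_\mu$. For $S$ in a
small compact neighbourhood of $1_3$, only finitely many indices $T\geq0$
can satisfy $(T,S)=(T_0,S)$. Each such $T\neq T_0$ confines $S$ to a
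hyperplane through $0$. By weak approximation, $M(\Z_{(p)})$ is dense in
$M(\R)$, so we can choose $S=\mu(1_3)$ in this neighbourhood and outside
these hyperplanes.
\end{proof}

We fix an imaginary quadratic field in which $p$ splits, write its ring of
integers as $\Z+\Z\tau_0$ with $\operatorname{Im}\tau_0>0$, and put
$Z_0=\tau_01_3$. Let $E_l$ be the elliptic Eisenstein series of even weight
$l\geq4$ with constant term $1$. If $(p-1)\mid l$, then
$E_l\equiv1\pmod p$. The following lemma is a standard consequence of the
theory in \cite{Kat}.

\begin{lem}\label{lem:elliptic}
There is $\Omega\in\C^\times$ with the following properties, where $\delta$
runs over $SL_2(\Z_{(p)})$.\\
a) Every elliptic modular form $h$ of weight $l$ and level prime to $p$
satisfies
\[
\nu(h)=\inf_\delta\nu\bigl(\Omega^{-l}(h|_l\delta)(\tau_0)\bigr).
\]
b) If $(p-1)\mid l$, then
$\nu(\Omega^{-l}(E_l|_l\delta)(\tau_0)-1)\geq1$ for all $\delta$.
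\end{lem}

\begin{proof}
The curve $A=\C/(\Z+\Z\tau_0)$ has good ordinary reduction over the
valuation ring of $\C_p$. Choose a generator $\omega$ of its integral
invariant differentials whose Hasse invariant is $1$ modulo $p$. Define
$\Omega$ so that the value of a form $h$ of weight $l$ at $(A,\omega)$ is
$\Omega^{-l}h(\tau_0)$. Then $\Omega^{-l}(h|_l\delta)(\tau_0)$ is the value
of $h$ at a pair $(A_\delta,\omega_\delta)$ with level structure, related
to $(A,\omega)$ by isogenies of degree prime to $p$. These isogenies are
\'etale, so $\omega_\delta$ is again an integral generator with Hasse
invariant $1$. Since $E_l$ reduces to a power of the Hasse invariant, this
proves b).

For a) we may assume $\nu(h)=0$. By the $q$-expansion principle, $h$ is
integral on a smooth modular curve with irreducible special fibre, and its
reduction is not zero. So its values are integral, and they are units
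outside finitely many residue classes. Among the $A_\delta$ are curves
whose endomorphism rings have arbitrarily large conductor prime to $p$. By
Deuring's theorem these rings do not change under reduction. Hence the
$A_\delta$ meet infinitely many residue classes.
\end{proof}

\begin{prop}\label{prop:test}
Let $f\in M_k(\Gamma)$ with $k>0$ even, and put
\[
f[\gamma]=\Omega^{-3k}(f|_k\gamma)(Z_0)\qquad(\gamma\in G(\Z_{(p)})).
\]
a) We have $\nu(f)\geq\inf_\gamma\nu(f[\gamma])$.\\
b) Let $(p-1)\mid k$ and $0<\varepsilon\leq1$. If
$\nu(f[\gamma]-1)\geq\varepsilon$ for all $\gamma$, then
$\nu(f-1)\geq\varepsilon$.
\end{prop}

\begin{proof}
We have $\Omega^{-3k}(f_\mu|_{3k}\delta)(\tau_0)=f[\mu\,\iota(\delta)]$.
Apply Lemma~\ref{lem:elliptic} to $f_\mu$ for a), and to $f_\mu-E_{3k}$ for
b). Then use Lemma~\ref{lem:restrict}.
\end{proof}

\section{A modular form congruent to $1$}

\subsection{The Hodge--Tate map}
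The group $G\cdot\mathbb{G}_m\subset GL(W)$ and $\T\cup(-\T)$ form a
Shimura datum. The representation $W$ defines a variation of Hodge
structure with Hodge numbers $(1,27,27,1)$, and $L$ is the last non-zero
step of its Hodge filtration. Let $X_0$ be a smooth projective toroidal
compactification of $\Gamma(N)\backslash\T$ whose boundary is a normal
crossings divisor. Let $X_n$ be its normalization in
$\Gamma(Np^n)\backslash\T$. Each $X_n$, together with $L$, is defined over
a number field, and $L$ is semiample on $X_n$ by (B).

Let $\mathcal X_n$ be the adic space over $\C_p$ attached to $X_n$, and let
$\mathcal X_\infty$ be the inverse limit of the $\mathcal X_n$ as a diamond
\cite{Sch2}. Its topological space is the inverse limit of those of the
$\mathcal X_n$. It is quasi-compact and surjects onto each of them. We
write $\widehat{\mathcal O}$ for its completed structure sheaf.

Diao, Lan, Liu and Zhu \cite{DLLZ} proved, for every Shimura variety and
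every prime, that the $p$-adic and the de Rham realization of a
representation correspond to each other, compatibly with Hecke operators.
This yields the Hodge--Tate period map on the toroidal tower and the
description of automorphic bundles as pull-backs under this map; see
\cite[\S4.2]{RC} and \cite[\S4.4]{BP}. We need only the following special
case, in which Tate twists have been trivialized over $\C_p$.

\begin{thm}[\cite{DLLZ,RC}]\label{th:HT}
On $\mathcal X_\infty$ there is a surjection
\[
\mathrm{HT}:W\otimes\widehat{\mathcal O}\longrightarrow
L\otimes\widehat{\mathcal O}
\]
which is compatible with the action of $G(\Z_p)$ and with the Hecke
correspondences away from $p$.
\end{thm}

Each $Z\in\T$ defines a $\C_p$-point of $\mathcal X_\infty$. At this point
we write $\mathrm{HT}(v)=\lambda_Z(v)\xi(Z)$, so that $\lambda_Z$ is a
non-zero linear form on $W\otimes\C$. By \eqref{eq:xi}, the compatibility
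in the theorem reads
\begin{equation}\label{eq:equiv}
\lambda_{\gamma Z}(\gamma v)=j(\gamma,Z)\,\lambda_Z(v)
\qquad(\gamma\in G(\Z_{(p)})).
\end{equation}
For a linear form $\lambda$ we put
$\nu(\lambda)=\min_{v\in W}\nu(\lambda(v))$. We call $\lambda$
\emph{primitive} if $\lambda(W)\subset\Z_p$ and $\nu(\lambda)=0$.

\begin{lem}\label{lem:cm}
There is $c\in\C^\times$ such that
$c^{-1}j(\gamma,Z_0)^{-1}\lambda_{\gamma Z_0}$ is primitive for every
$\gamma\in G(\Z_{(p)})$.
\end{lem}

\begin{proof}
Choose $\alpha\in\Q(\tau_0)$ of norm $1$ which is a unit at both primes
above $p$ and is not a root of unity. Multiplication by $\alpha$ defines
an element $\delta\in SL_2(\Z_{(p)})$ with $\delta\tau_0=\tau_0$ and
$j(\delta,\tau_0)=\alpha$. By \eqref{eq:equiv},
$\lambda_{Z_0}\circ\iota(\delta)=\alpha^3\lambda_{Z_0}$. Now $\alpha^3$ is
a simple eigenvalue of the rational matrix $\iota(\delta)$, and it lies in
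$\Q_p$ because $p$ splits. So $\lambda_{Z_0}=c\lambda$ with $\lambda$
primitive. By \eqref{eq:equiv} again, the linear form in the statement is
$\lambda\circ\gamma^{-1}$, which is primitive.
\end{proof}

\subsection{Approximation by modular forms}
We need a special case of the main theorem of \cite{Wi}.

\begin{thm}[Witaszek]\label{th:Wi}
Let $\mathfrak X$ be a projective scheme over the ring of integers of a
finite extension of $\Q_p$. A line bundle on $\mathfrak X$ is semiample if
its restrictions to the generic and to the special fibre are semiample.
\end{thm}

We regard an element of $\mathrm{Sym}^D(W)$ as a homogeneous polynomial of
degree $D$ in a linear form $\lambda$.

\begin{prop}\label{prop:approx}
a) For $f\in M_k(\Gamma)$, the function $\nu(f(Z))-k\nu(\lambda_Z)$ is
bounded below on $\T$.\\
b) Let $\Phi\in\mathrm{Sym}^D(W)$ with $D>0$. There are integers
$n,b\geq1$, a number $0<\varepsilon\leq1$ and a form
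$F\in M_{Db}(\Gamma(Np^n))$ such that
\[
\nu\bigl(F(Z)-\Phi(\lambda_Z)^b\bigr)\geq\varepsilon+Db\,\nu(\lambda_Z)
\qquad\text{for all }Z\in\T.
\]
\end{prop}

\begin{proof}
Let $s_1,\dots,s_{56}$ be the images under $\mathrm{HT}$ of a basis of
$W$. They have no common zero. For a local section $s$ of
$L\otimes\widehat{\mathcal O}$ and a point $x$ of $\mathcal X_\infty$ we put
$\|s\|(x)=|s/s_i|(x)$, where $s_i$ has the largest absolute value at $x$.

\emph{Step 1. The $s_i$ descend modulo $p$ to a finite level.}
Let $x$ be a point of $\mathcal X_\infty$, with images $x_n$ in
$\mathcal X_n$, and let $\tilde x$ be its generization of rank one.
Trivialize $L$ near $x_0$. The value of $s_i$ at a geometric point above
$\tilde x$ is invariant under the Galois group of the union of the
completed residue fields of the $x_n$. By the Ax--Sen--Tate theorem
\cite{Ax}, it lies in the completion of this union. The images of the local
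rings $\mathcal O_{\mathcal X_n,x_n}$ are dense in that completion. So for
some $n$ there are sections $u_i$ of $L$ near $x_n$ with
$\|s_i-u_i\|(\tilde x)<|p|$.

The inequalities $\|s_i-u_i\|\leq|p|$ then hold at $x$, and they define an
open set. Hence they hold on the inverse image of a rational neighbourhood
of $x_{n'}$ for some $n'\geq n$. By quasi-compactness we obtain one level
$n\geq1$, a finite covering of $\mathcal X_n$ by affinoids $V_\alpha$, and
sections $u_{\alpha,i}\in L(V_\alpha)$ such that
\begin{equation}\label{eq:local}
\|s_i-u_{\alpha,i}\|\leq|p|\quad\text{above }V_\alpha .
\end{equation}
It follows that $\max_i\|u_{\alpha,i}\|=1$. So the lattices
$\sum_i\mathcal O^+u_{\alpha,i}$ glue to an invertible
$\mathcal O^+$-module $L^+\subset L$ on $\mathcal X_n$, and
$u_{\alpha,i}-u_{\beta,i}$ lies in $pL^+$ on $V_\alpha\cap V_\beta$. After
refining the covering, we may assume that on each $V_\alpha$ one of the
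$u_{\alpha,i}$ generates $L^+$.

\emph{Step 2. An integral model.}
Rational subsets, and the inequalities \eqref{eq:local}, are not affected by
small changes of the functions involved. Since $\overline{\Q}_p$ is dense in
$\C_p$, we may assume that all these data are defined over a finite
extension of $\Q_p$. Let $\mathfrak o$ be its ring of integers and $\varpi$
a prime element.

Start with any flat projective model of $X_n$ over $\mathfrak o$. By
Raynaud's theorem \cite{BL}, the $V_\alpha$ are induced by an open covering
of the special fibre after a blow-up with centre in that fibre. Let
$\mathfrak X$ be the normalization of this blow-up. It is projective over
$\mathfrak o$, and power-bounded functions on $V_\alpha$ and on
$V_\alpha\cap V_\beta$ extend to the corresponding open parts of its formal
completion. Therefore $L^+$ defines a formal line bundle. By Grothendieck's
existence theorem it comes from a line bundle $\mathcal L$ on $\mathfrak X$
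extending $L$. For each $i$ the $u_{\alpha,i}$ glue to a section $\bar u_i$
of $\mathcal L$ on the special fibre $\overline{\mathfrak X}$, and these
sections have no common zero.

At the point $Z$, the fibre of $\mathcal L^k$ consists of the
$a\,\xi(Z)^{\otimes k}$ with $\nu(a)\geq k\nu(\lambda_Z)$. Every section of
$L^k$ is a $\C$-linear combination of sections of $\mathcal L^k$, and this
proves a).

\emph{Step 3. Lifting.}
The bundle $\mathcal L$ is semiample on the generic fibre and globally
generated on the special fibre. By Theorem~\ref{th:Wi} it is semiample. So
there is a morphism $\pi:\mathfrak X\to\mathfrak Y$ of flat projective
$\mathfrak o$-schemes with
$\pi_*\mathcal O_{\mathfrak X}=\mathcal O_{\mathfrak Y}$ and
$\mathcal L^a=\pi^*\mathcal A$, for some $a\geq1$ and some ample
$\mathcal A$.

The fibres of $\pi$ are non-empty and geometrically connected. Hence, in
the Stein factorization
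$\overline{\mathfrak X}\to Y'\to\overline{\mathfrak Y}$ of the map of
special fibres, the second arrow is a finite universal homeomorphism. The
section $\sigma=\Phi(\bar u_1,\dots,\bar u_{56})^a$ of $\pi^*\mathcal A^D$
on $\overline{\mathfrak X}$ comes from $Y'$. In characteristic $p$, a power
of the Frobenius map factors through any finite universal homeomorphism
(cf.\ \cite[Lemma 1.4]{Ke}). So $\sigma^{p^e}$ comes from a section of
$\mathcal A^{Dp^e}$ on $\overline{\mathfrak Y}$ for all large $e$. For
large $e$ we also have $H^1(\mathfrak Y,\mathcal A^{Dp^e})=0$, and this
section lifts to $\mathfrak Y$.

Put $b=ap^e$ and let $F$ be the pull-back of the lift. Then $F$ is a
section of $\mathcal L^{Db}$ which reduces to
$\Phi(\bar u_1,\dots,\bar u_{56})^b$. Together with \eqref{eq:local}, this
gives b) with $\varepsilon=\nu(\varpi)$.
\end{proof}

\begin{cor}\label{cor:bounded}
Every modular form $f$ for a congruence subgroup satisfies
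$\nu(f)>-\infty$.
\end{cor}

\begin{proof}
Let $f$ first have level one. By Proposition~\ref{prop:approx}~a) and
Lemma~\ref{lem:cm}, the numbers $\nu(f[\gamma])$ are bounded below. So
Proposition~\ref{prop:test}~a) applies.

A form $f\in M_k(\Gamma')$ is a root of the monic polynomial
$\prod_{\gamma\in\Gamma'\backslash\Gamma}(X-f|_k\gamma)$, whose
coefficients have level one. After scaling $f$, these coefficients satisfy
$\nu\geq0$. The elliptic modular forms $f_\mu$ have bounded denominators,
and $\nu$ is a valuation on series with bounded denominators. Hence
$\nu(f_\mu)\geq0$ for all $\mu$, and Lemma~\ref{lem:restrict} gives
$\nu(f)\geq0$.
\end{proof}

\subsection{The existence theorem}

\begin{thm}\label{th:one}
For every prime $p$ there are a positive multiple $w$ of $p-1$ and a form
$\E\in M_w(\Gamma)(\Z_{(p)})$ such that
\[
\E\equiv1\pmod p .
\]
\end{thm}

\begin{proof}
Identify $\mathrm{Hom}(W,\mathbb F_p)$ with the field $\mathbb F_{p^{56}}$
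as a vector space. Let $\Phi\in\mathrm{Sym}^D(W)$, with $D=56(p-1)$, be a
lift of the $(p-1)$-st power of the norm form of this field. Then
$\Phi(\lambda)\equiv1\pmod p$ for every primitive $\lambda$. Take $F$, $n$,
$b$ and $\varepsilon$ as in Proposition~\ref{prop:approx}~b), and put
$k=Db$. Evaluating at $Z=\gamma Z_0$ and using Lemma~\ref{lem:cm}, we get
\[
\nu\bigl(c^{-k}(F|_k\gamma)(Z_0)-1\bigr)\geq\varepsilon
\qquad\text{for all }\gamma\in G(\Z_{(p)}).
\]
Now put
\[
F_1=\prod_{\gamma'\in\Gamma(Np^n)\backslash\Gamma}
\bigl(\Omega^{3k}c^{-k}F\bigr)|_k\gamma' .
\]
This form has level one, and its weight $w$ is a multiple of $56(p-1)$.
Since $\gamma'\gamma$ lies in $G(\Z_{(p)})$, we have
$\nu(F_1[\gamma]-1)\geq\varepsilon$ for all $\gamma\in G(\Z_{(p)})$.
Proposition~\ref{prop:test}~b) gives $\nu(F_1-1)\geq\varepsilon$.

By (A), Corollary~\ref{cor:bounded} and Lemma~\ref{lem:rational}, there is
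$\E\in M_w(\Gamma)(\Q)$ with $\nu(\E-1)\geq\varepsilon$. Its coefficients
are rational, so $\nu(\E-1)\geq1$.
\end{proof}

\begin{rem}
The polynomial $\Phi$ need not be invariant under $G$. This is why the
proof does not distinguish the primes which are bad for the root system
$E_7$. The weight depends on the level $n$ and on the exponents $a$ and $e$
in the proof of Proposition~\ref{prop:approx}, for which we have no bounds.
\end{rem}

\section{Modular forms for $\Gamma_0(p^m)$}

We fix $\E$ and $w$ as in Theorem~\ref{th:one}, and an integer $m\geq1$.

\subsection{Weights divisible by $w$}
Put $\mathcal K(Z)=\E(Z/p)$. By \eqref{eq:conj}, this is a modular form of
weight $w$ for $\Gamma^0(p)$.

\begin{lem}\label{lem:peak}
If $\gamma\in\Gamma$ does not lie in the open cell, then
$\nu(\mathcal K|_w\gamma)\geq w$.
\end{lem}

\begin{proof}
Apply \eqref{eq:cusp} to $d^{-1}\gamma d$ to write $d^{-1}\gamma=\gamma'g$
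with $\gamma'\in\Gamma$ and $g\in P(\Q)d^{-1}$. Then
$\mathcal K|_w\gamma=\E|_wg$. The element $g$ acts on $\T$ by a rational
affine map, and $j(g)=j(g,Z)$ is a rational constant. So the coefficients of
$\E|_wg$ are those of $\E$, multiplied by $j(g)^{-w}$ and by roots of
unity. Hence $\nu(\mathcal K|_w\gamma)=-w\,\nu(j(g))$.

Write $ge_3=xe_3$. Since $g$ multiplies the alternating form by $p^{-3}$,
we have $x\,j(g)=p^{-3}$. By assumption the $W_3$-coordinate of
$\gamma e_3$ is divisible by $p$, so $d^{-1}\gamma e_3\in p^{-2}W$. As
$\gamma'$ preserves $W$, we get $\nu(x)\geq-2$ and hence
$\nu(j(g))\leq-1$.
\end{proof}

It will be necessary to work at the auxiliary level $N$. Put
\[
\Delta=\Gamma(N),\qquad \Delta_m=\Delta\cap\Gamma_0(p^m),\qquad
\G=\Gamma/\Delta .
\]
By strong approximation, all the groups $\Gamma_0(p^r)$ and $\Gamma^0(p^r)$
surject onto $\G$. So $\G$ acts on $M_k(\Delta_m)$, extending its action on
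$M_k(\Delta)$. We put
\[
\nu^*(f)=\min_{\sigma\in\G}\nu(f|\sigma)\qquad(f\in M_k(\Delta_m)).
\]
By (A), the rings of modular forms for $\Delta$ and for $\Delta_m$ have
finite $\G$-stable sets of generators with coefficients in one number
field $K$. Then, for all $k$, the spaces $M_k(\Delta)(K)$ and
$M_k(\Delta_m)(K)$ are $\G$-stable and span the corresponding complex
spaces. Let $\varpi\in K$ be a prime element for $\nu$.

\begin{lem}\label{lem:modp}
Let $w\mid k$ and $f\in M_k(\Delta_m)(K)$ with $\nu^*(f)\geq0$. There are
$x\geq0$ and $H\in M_{k+xw}(\Delta)(K)$ such that
$\nu^*(f\E^x-H)\geq\nu(\varpi)$.
\end{lem}

\begin{proof}
Choose $Q=p^r$ with $r\geq m$ such that $Q\equiv1\pmod N$ and $Q$ is a
power of the cardinality of the residue field of $K$ at $\nu$. For
$\beta\geq1$ put
\[
\varphi(Z)=f(Z/Q)^Q\,\mathcal K(Z)^\beta,\qquad
H=Q^{-27}\sum_{\gamma\in(\Delta\cap\Gamma^0(Q))\backslash\Delta}
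\varphi|\gamma .
\]
By \eqref{eq:conj}, $\varphi$ is a modular form for
$\Delta\cap\Gamma^0(Q)$. So $H$ is a modular form for $\Delta$. Its weight
$kQ+\beta w$ has the form $k+xw$, because $w\mid k$.

Consider a coset outside the open cell. By Lemma~\ref{lem:peak} and
Corollary~\ref{cor:bounded}, its contribution to $H$ has valuation at least
$\beta w-C$, where $C$ does not depend on $\beta$. For large $\beta$ this
is at least $1$.

The cosets in the open cell are represented by the $t_B$ with
$B\in N\J/NQ\J$. Write $\varphi(Z)=\psi(Z/Q)$, where
\[
\psi(Z)=f(Z)^Q\,\E(QZ/p)^\beta .
\]
Since $\J$ is self-dual, these cosets contribute
\[
Q^{-27}\sum_B\psi\Bigl(\frac{Z+B}{Q}\Bigr)
=\sum_{T\in N^{-1}\J}a_\psi(QT)\q^T .
\]
By the choice of $Q$ we have $\psi\equiv f^Q\equiv f(QZ)\pmod\varpi$. So
this contribution is congruent to $f$, and $\nu(f-H)\geq\nu(\varpi)$ for
large $\beta$.

Next let $\sigma\in\G$ be represented by $\gamma\in\Gamma^0(Q)$. This
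element normalizes $\Delta$ and $\Delta\cap\Gamma^0(Q)$, and it fixes
$\mathcal K$. Since $d^r\equiv1\pmod N$, the element $d^{-r}\gamma d^r$ of
$\Gamma_0(Q)$ also represents $\sigma$. Hence $H|\sigma$ is the form which
our construction attaches to $f|\sigma$. It follows that
$\nu^*(f-H)\geq\nu(\varpi)$ for large $\beta$.

By Lemma~\ref{lem:rational}, applied to tuples indexed by $\G$, we may
replace $H$ by a form with coefficients in $K$. Finally,
$\E^x\equiv1\pmod p$.
\end{proof}

\begin{prop}\label{prop:divisible}
Let $w\mid k$ and $f\in M_k(\Delta_m)(K)$. For every $i\geq0$ and all
sufficiently large $x$ there is $H\in M_{k+xw}(\Delta)(K)$ with
$\nu^*(f\E^x-H)\geq i\,\nu(\varpi)$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:bounded} we may assume $\nu^*(f)\geq0$. It is enough
to find one $x$ for each $i$, since we can multiply by powers of $\E$. For
$i=0$ take $H=0$. Given $x$ and $H$ for $i$, apply Lemma~\ref{lem:modp} to
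$\varpi^{-i}(f\E^x-H)$, and call the result $x'$ and $H'$. Then $x+x'$ and
$H\E^{x'}+\varpi^iH'$ have the required property for $i+1$.
\end{proof}

\subsection{Arbitrary weights}
The restriction $w\mid k$ was needed to compare the weights $k$ and $kQ$.
We remove it by a partition of unity. For this purpose we need a neat
group, since at level one all forms of a given weight may have a common
zero.

\begin{thm}\label{th:level}
Let $p$ be any prime and $m\geq1$. Every $f\in M_k(\Gamma_0(p^m))(\Q)$ is a
$p$-adic modular form of weight $k$.
\end{thm}

\begin{proof}
By (B), for large $a$ the space $M_{aw-k}(\Delta)(K)$ has a basis
$g_1,\dots,g_s$ with no common zero on the Baily--Borel compactification.
The ideal generated by these forms contains all forms of large weight. So
\[
\E^y=\sum_{l=1}^sg_lh_l
\]
for some $y$ and some $h_l\in M_{(y-a)w+k}(\Delta)(K)$.

Let $i\geq1$. The forms $fg_l$ have weight $aw$. By
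Proposition~\ref{prop:divisible} there are an $x$ with $p^i\mid x+y$ and
forms $H_l\in M_{(a+x)w}(\Delta)(K)$ such that
$\nu^*(fg_l\E^x-H_l)\geq i$ for all $l$. Put
\[
H=\frac1{|\G|}\sum_{\sigma\in\G}\Bigl(\sum_{l=1}^sH_lh_l\Bigr)\Big|\sigma
\ \in\ M_{k+(x+y)w}(\Gamma).
\]
Since $f\E^{x+y}$ is invariant under $\G$, we obtain
\[
\nu(f\E^{x+y}-H)\geq i+\min_l\nu^*(h_l)-\nu(|\G|).
\]
Moreover $\E^{x+y}\equiv1\pmod{p^i}$. By Corollary~\ref{cor:bounded} we
conclude that $\nu(f-H)\geq i-C$, with $C$ independent of $i$. By (A) and
Lemma~\ref{lem:rational}, we may replace $H$ by a form with rational
coefficients. Its weight is congruent to $k$ modulo $(p-1)p^i$. Letting $i$
tend to infinity proves the theorem.
\end{proof}

\begin{cor}
If $f$ is a $p$-adic modular form of weight $k$, then so is $f(pZ)$.
\end{cor}

\begin{proof}
For $f_i\in M_{k_i}(\Gamma)(\Q)$, the form $f_i(pZ)$ lies in
$M_{k_i}(\Gamma_0(p))(\Q)$ by \eqref{eq:conj}. Apply the theorem and pass
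to the limit.
\end{proof}

\section{The theta operator}

Let $\det(\partial)$ be the differential operator of order three with
constant coefficients which satisfies
$\det(\partial)\exp((T,Z))=\det(T)\exp((T,Z))$, and put
$\varTheta=(2\pi i)^{-3}\det(\partial)$. We use Bol's identity for tube
domains \cite[Theorem 6.4]{Ar}. On an irreducible symmetric tube domain of
dimension $n$ and rank $r$, it states that $\det(\partial)$ intertwines the
actions of weights $n/r-1$ and $n/r+1$. In our case it reads
\begin{equation}\label{eq:bol}
\varTheta(\varphi|_8\,g)=(\varTheta\varphi)|_{10}\,g\qquad(g\in G(\R)).
\end{equation}
This is an identity of differential operators, so it holds for locally
defined holomorphic functions $\varphi$.

\begin{prop}\label{prop:bracket}
Let $f\in M_k(\Gamma')$ and $0\neq h\in M_w(\Gamma')$, and put
$x=(8-k)/w$. Then
\[
\{f,h\}=h^{3-x}\,\varTheta(fh^x)
\]
belongs to $M_{k+3w+2}(\Gamma')$. Moreover
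\[
\{f,h\}=h^3\varTheta(f)+R(f,h),
\]
where $R$ is a polynomial in $f$, $h$ and their derivatives. Here the
derivatives are taken with respect to the operators
$(2\pi i)^{-1}\partial_B$, with $B$ in a basis of $\J$. The coefficients of
$R$ are rational and depend only on $x$, and every monomial of $R$ contains
a derivative of $h$ of positive order.
\end{prop}

\begin{proof}
Near a point where $h\neq0$, choose a branch of $h^x$ and put
$h^{3-x}=h^3/h^x$. The expression $\{f,h\}$ does not depend on this choice.
Since $\varTheta$ has order three, the Leibniz rule gives the second
formula. In particular $\{f,h\}$ is holomorphic on $\T$.

For $\gamma\in\Gamma'$, the function $h^x|_{8-k}\gamma$ is again a branch of
$h^x$, and $(fh^x)|_8\gamma=f\cdot(h^x|_{8-k}\gamma)$. So
\eqref{eq:bol} shows that $\{f,h\}$ is invariant of weight
$3w-(8-k)+10=k+3w+2$.
\end{proof}

The coefficients of $R$ may have $p$ in their denominators, so we cannot
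simply take $h=\E$. As in \cite[Theorem 4.1]{BN2}, we raise the level
instead.

\begin{thm}\label{th:theta}
Let $p$ be any prime and $m\geq1$. For every
$f\in M_k(\Gamma_0(p^m))(\Q)$, the series
\[
\varTheta(f)=\sum_T\det(T)\,a_f(T)\q^T
\]
is a $p$-adic modular form of weight $k+2$.
\end{thm}

\begin{proof}
For $r\geq\max(m,2)$ put $h_r(Z)=\E(p^rZ)$. This is a modular form of
weight $w$ for $\Gamma_0(p^r)$. All its derivatives of positive order
satisfy $\nu\geq r$. Hence $\nu(R(f,h_r))\geq r-C$, with $C$ independent
of $r$. We also have $h_r^{p^r}\equiv1\pmod{p^r}$. Therefore the forms
\[
h_r^{p^r-3}\,\{f,h_r\}\ \in\ M_{k+2+p^rw}(\Gamma_0(p^r))(\Q)
\]
converge to $\varTheta(f)$ as $r\to\infty$. By Theorem~\ref{th:level} each
of them is a $p$-adic modular form, and their weights tend to $k+2$.
\end{proof}

\begin{cor}
The operator $\varTheta$ maps $p$-adic modular forms of weight $k$ to
$p$-adic modular forms of weight $k+2$. If $\sum a(T)\q^T$ is a $p$-adic
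modular form of weight $k$, then so is $\sum_{p\nmid\det T}a(T)\q^T$.
\end{cor}

\begin{proof}
The first statement follows from the theorem, because
$\nu(\varTheta f)\geq\nu(f)$. The last series is the limit of
$\varTheta^{(p-1)p^i}\bigl(\sum a(T)\q^T\bigr)$ as $i\to\infty$.
\end{proof}

\end{document}
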